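\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\Wait}{\mathsf{Wait}}
\DeclareMathOperator{\GS}{GS}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\epsilon}{\varepsilon}

\title{Universality of Ising chains at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study translation-invariant Ising chains with exponentially decaying pair interactions that are specified exactly by finitely many rational numbers. For finite-range interactions, the equilibrium states always converge as the temperature tends to zero. We show that this fails once finitely many exponentials are allowed. We construct a one-parameter family of such chains and a simplex of invariant measures such that every continuum in the simplex is the set of ground states for a dense set of parameters, and we determine exactly which continua occur at rational parameters. In particular, the zero-temperature measure of an exactly specified chain may fail to exist, or may exist and not be computable, and deciding its existence is $\Pi^0_3$-complete. Finally, we show that no algorithm computes the residual entropy of such a chain from its exact description.
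\end{abstract}

\keywords{Zero-temperature measures, ground states, residual entropy, Ising chains, thermodynamic formalism, computability}
\subjclass[2020]{Primary 37D35, 82B20, 03D78; Secondary 37B10, 03D35}
\maketitle

\section{Introduction}

\subsection{Motivation}
The zero-temperature behavior of a lattice model is often inferred from computations at low positive temperature. Burr and Wolf \cite{BW} asked when this can be done with guaranteed accuracy in dimension one. They proved that the residual entropy is an upper semi-computable function of the potential which is not computable. They also described where the zero-temperature measure of a locally constant potential is computable. In their negative results the potential is known only through approximations, and the obstruction is a discontinuity. For a locally constant potential with exactly known rational values, the situation is tame. The zero-temperature measure exists by Br\'emont's theorem \cite{Br} (see also \cite{JP,L}), and it can be found by a finite procedure \cite{CGU}.

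This leaves a basic question. \emph{Can the zero-temperature behavior of a one-dimensional model be out of computational reach even though the model is known exactly?} The simplest models with a finite description beyond finite range are Ising chains whose pair interaction is a finite sum of exponentials. They go back to Kac \cite{K} and Baker \cite{Ba}, and they have no phase transition at positive temperature. In this paper, we answer the question affirmatively for these chains, for both the zero-temperature measure and the residual entropy.

Several examples without a zero-temperature measure are known. Van Enter and Ruszel \cite{ER} gave one with continuous spins. For finitely many spin values in dimension one, Chazottes and Hochman \cite{CH} constructed a Lipschitz potential with this property; see also \cite{BGT,CR}. These potentials have many-body terms and are built from infinitely many independently chosen parameters. Examples with a finite description are known in dimension at least two \cite{BBDT,CH,CS}, where finite-range interactions can enforce tilings that compute. In dimension two, Gayral, Sablik, and Taati \cite{GST} characterized the resulting sets of ground states in terms of computability, and they showed that non-convergence is $\Sigma^0_3$-complete. Theorem B below is a one-dimensional counterpart of their work. The computability of maximizing measures is studied in \cite{GH}. We are not aware of any earlier translation-invariant Ising chain with a summable pair interaction whose equilibrium states fail to converge.

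\subsection{Statement of results}
Let $f:X\to X$ be the shift map on $X=\{0,1\}^{\bN}$. A \emph{pair potential} is an exponentially decaying real sequence $V=(V(j))_{j\ge0}$. It defines the H\"older continuous function
$$
\phi_V(x)=-\sum_{j\geq 0}V(j)\,x_1x_{1+j}.
$$
In terms of the spins $2x_i-1$, this is the Ising chain with couplings $-V(j)/4$ in a constant field. We say $V$ is \emph{rational} if $\sum_jV(j)\zeta^j$ is a rational function of $\zeta$ with rational coefficients. This function is then an exact, finite description of the chain.

Let $\mu_\beta$ be the equilibrium state of $\beta\phi_V$. The set $\GS(V)$ of \emph{ground states} consists of the weak$^\ast$ accumulation points of $\mu_\beta$ as $\beta\to\infty$. Since $\mu_\beta$ depends continuously on $\beta$, this set is a \emph{continuum}, i.e., it is nonempty, compact, and connected. If it is a singleton, its element is the \emph{zero-temperature measure}.

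Fix $d\ge2$, and let $\Delta\subset\bR^d$ be the simplex of probability vectors. Given measures $\nu_1,\dots,\nu_d$, we write $\nu(p)=\sum_lp_l\nu_l$ for $p\in\Delta$. Our first result shows that, within one family, connectedness is the only restriction on the set of ground states.

\begin{thmA}
There exist pair potentials $V_s$, $s\in(1/4,1/2)$, and mutually singular invariant measures $\nu_1,\dots,\nu_d$, each a finite convex combination of periodic point measures, with the following properties:
\begin{enumerate}[(a)]
\item The series $\sum_jV_s(j)\zeta^j$ is a rational function of $(\zeta,s)$ with rational coefficients, and $\GS(V_s)\subset\nu(\Delta)$ for all $s$;
\item For every continuum $K\subset\Delta$, the set of $s$ with $\GS(V_s)=\nu(K)$ is dense; and
\item We have $\GS(V_s)=\nu(\Delta)$ for a residual set of $s$ of full Lebesgue measure.
\end{enumerate}
\end{thmA}

The parameter $s$ is used only to vary one rate of decay, and $V_s$ is rational when $s$ is. To describe what happens at rational parameters, we call $K\subset\Delta$ \emph{traceable} if it is the set of accumulation points of a computable sequence of rational points $q_j\in\Delta$ with $|q_{j+1}-q_j|\to0$. These are the $\Pi_2$-computable continua of \cite{GST,HS}, but we do not use this equivalence.

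\begin{thmB}
Let $V_s$ and $\nu$ be as in Theorem A.
\begin{enumerate}[(a)]
\item For $K\subset\Delta$, the following are equivalent: $\GS(V_s)=\nu(K)$ for some rational $s$; $\GS(V)=\nu(K)$ for some rational pair potential $V$; $K$ is traceable.
\item The set of rational $s$ for which $V_s$ has a zero-temperature measure is $\Pi^0_3$-complete.
\end{enumerate}
\end{thmB}

The simplex $\Delta$ is traceable, and so is the limit of any convergent computable sequence. Applying this to $\Delta$ and to the point $(\Omega,1-\Omega,0,\dots,0)$, where $\Omega=\sum 2^{-e}$ is summed over the indices $e\geq1$ of the halting Turing machines, we obtain:

\begin{corollary}
There is a rational pair potential without a zero-temperature measure. There is also a rational pair potential whose zero-temperature measure exists and is not computable.
\end{corollary}

Our last result concerns $b_V=\max_\mu\mu(\phi_V)$, where $\mu$ ranges over the invariant measures, and the \emph{residual entropy} $h_{\infty,V}$, which is the largest entropy of a measure attaining $b_V$. It shows that exact input does not remove the non-computability found in \cite{BW}.

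\begin{thmC}
No algorithm, given a rational pair potential $V$ and $i\in\bN$, computes $h_{\infty,V}$ to within $2^{-i}$. Moreover, it is undecidable whether $b_V$ equals a given rational number.
\end{thmC}

We do not know whether a single rational pair potential can have a non-computable residual entropy. In Theorems A and B the residual entropy is zero.

The following example contains the mechanism by which a pair interaction can check a computation.

\begin{example}
Consider three marked sites with successive gaps $g$ and $g'$. Then
$$
(2^{-g}-2^{-g'})^2=4^{-g}+4^{-g'}-2\cdot2^{-(g+g')}.
$$
Each term on the right depends only on the distance between two of the sites. Thus, a pair interaction can be nonnegative on such triples and vanish precisely when $g=g'$. At inverse temperature $\beta$, it enforces this equality for gaps up to a constant multiple of $\log\beta$.
\end{example}

We use these checks to force consecutive blocks of length comparable to $\log\beta$ to carry consecutive states of a counter machine. Additional terms make short blocks expensive, while entropy disfavors long blocks. Hence the temperature selects the size of the computation. A competition between two rates of decay supplies the machine with digits of $s$.

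Letting the temperature select a scale is an idea from \cite{CH,GST}. Comparing unary counters by means of exponentials goes back to work on probabilistic automata \cite{CL,F}, which underlies the undecidability results for matrix products in \cite{BT}. Reading a program from the digits of a parameter appears, for quantum systems, in \cite{BCW}.

\subsection{Outline of paper}
Section~\ref{sec:2} collects the background material. In Section~\ref{sec:3}, we describe the machine, and in Section~\ref{sec:4}, we turn it into a pair potential. Section~\ref{sec:5} determines the equilibrium states at low temperature. We prove Theorems A and B in Section~\ref{sec:6} and Theorem C in Section~\ref{sec:7}.

\section{Settings and Generalities}\label{sec:2}

\subsection{Equilibrium states}
We call a site $i$ with $x_i=1$ a \emph{particle}, and we write $[u]$ for the cylinder of a word $u$. A H\"older continuous function $\phi$ has a unique equilibrium state, i.e., a unique invariant measure maximizing $h_\mu(f)+\mu(\phi)$. The maximum is the topological pressure. It is convex and differentiable along H\"older directions, and its derivative is given by integration against the equilibrium state, see \cite{R}.

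Let $\bar u$ be the mirror image of the word $u$, and let $\bar\mu[u]=\mu[\bar u]$. The measures $\mu$ and $\bar\mu$ have the same entropy and give the same integral to $\phi_V$. Uniqueness therefore implies
\begin{equation}\label{eq:mirror}
\bar\mu_\beta=\mu_\beta.
\end{equation}

We also use a standard entropy bound. If the words of length $W$ are partitioned into $J$ nonempty classes $\mathcal C_1,\dots,\mathcal C_J$, then
\begin{equation}\label{eq:entropy}
W\,h_\mu(f)\le\log J+\sum_{i=1}^J\mu(\mathcal C_i)\log|\mathcal C_i|.
\end{equation}

\subsection{Basics from computability theory}
We use the notions of computable real numbers and functions from \cite{BW}, and we refer to \cite{So} for the arithmetical hierarchy. A measure $\mu$ is \emph{computable} if $\mu[u]$ can be approximated to any prescribed accuracy, uniformly in $u$. The next lemma yields the upper bounds in Theorem B.

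\begin{lemma}\label{lem:upper}
The number $\mu_\beta[u]$ is computable, uniformly in $\beta$, $u$, and the rational pair potential $V$. Moreover, suppose that the coordinates of $P(\beta)\in\bR^d$ are finite rational combinations of the numbers $\mu_\beta[u]$. If the accumulation set $K$ of $P(\beta)$ as $\beta\to\infty$ lies in $\Delta$, then $K$ is traceable.
\end{lemma}

\begin{proof}
The generating function yields an explicit exponential bound on $V$, so $\phi_V$ is effectively approximated by locally constant functions. Hence the pressure of $\beta\phi_V+\gamma\mathbf 1_{[u]}$ is computable in $(\beta,\gamma)$. As observed in \cite{BW}, its left and right difference quotients at $\gamma=0$ enclose the derivative and converge to it. This computes $\mu_\beta[u]$.

A computable function has a computable modulus of continuity on compact intervals. We can therefore compute rationals $\beta_j\uparrow\infty$ such that the oscillation of $P$ on $[\beta_j,\beta_{j+1}]$ tends to zero. Let $q_j\in\Delta$ be a rational point within $1/j$ of the point of $\Delta$ nearest to $P(\beta_j)$. This sequence traces $K$.
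\end{proof}

\subsection{Counter programs}
A \emph{counter program} has counters $z_1,\dots,z_r$, where $r\geq2$, and finitely many \emph{instructions}. Each instruction $\iota$ has an increment $v(\iota)\in\{-1,0,1\}^r$, a set of successors, and a \emph{guard}. The guard is a conjunction of tests of the forms $z_i=0$, $z_i>0$, $z_i=m$, and $z_i<m$.

A \emph{state of size $m$} is a pair $(\iota,z)$ such that $z\in\{0,\dots,m\}^r$ satisfies the guard of $\iota$. A \emph{step} leads from a state $(\iota,z)$ to a state $(\iota',z')$, where $\iota'$ is a successor of $\iota$ and $z'=z+v(\iota)$. There is one exception: the program may have a distinguished instruction $\rd$, and if $\iota'=\rd$, then $z_2'$ is arbitrary.

An ordinary branching program takes this form if we use one instruction for each line and each outcome of its test. Every state then has at most one next state, apart from the choice made at $\rd$.

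Such programs simulate Turing machines that use space $O(\log m)$, see \cite{H}. More precisely, consider a function of $(m,n)$, $0\le n\le m$, with values in $\{0,\dots,m\}^{d+1}$. If it is computable in space $O(\log m)$, then a counter program computes it for all large $m$, starting with $n$ in one counter and zero in the others.

\section{A program that reads the parameter}\label{sec:3}
In this section, we describe a fixed program. It receives an approximation $n/m$ of the number
$$
t=t(s)=\frac{\log2}{\log(2/s)}\in(1/3,1/2),\qquad\text{so that}\qquad s=2^{1-1/t}.
$$
It then interprets some digits of $s$ as instructions for producing a point of $\Delta$.

\subsection{The output}
We enumerate the Turing machines that have a read-only oracle tape and that print, from time to time, a nonzero vector of $\bZ_{\ge0}^d$ in binary. For a binary word $\alpha=1^e0\alpha'$, let $y(\alpha)$ be the last vector printed by machine $e$ with oracle $\alpha'$ during its first $|\alpha'|$ steps. If there is no such vector, or if $\alpha$ contains no $0$, let $y(\alpha)=(1,0,\dots,0)$.

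Let $\ell(m)$ be the number of binary digits of $m$, and let $k(m)=\lfloor\ell(\ell(\ell(m)))/4\rfloor$. This function is nondecreasing and unbounded, and it satisfies $k(4m)\le k(m)+1$ and $10^{k(m)}=O(\log\log m)$.

Suppose that $m/4\le n\le m$, and let $k=k(m)$. We compute, by a fixed algorithm, a rational number $s'$ within $10^{-k-3}$ of $2^{1-m/n}$. Among the first $k$ decimal digits of $s'$, we take the longest final segment consisting of $2$'s and $7$'s. Replacing $2$ by $0$ and $7$ by $1$ gives a binary word $\alpha(m,n)$. For $n<m/4$, let $\alpha(m,n)$ be empty. We put
$$
y(m,n)=y(\alpha(m,n))\quad\text{and}\quad p(m,n)=\frac{y(m,n)}{\sum_ly_l(m,n)}\in\Delta.
$$
The vector $y(m,n)$ is computable in space $O(\log m)$, and its entries are at most $\sqrt m$ for large $m$.

\begin{lemma}\label{lem:digits}
Let $m$ be large, let $k=k(m)$, and suppose that $|n/m-t(s)|\le(\log m)^{-1/4}$. If digit $k+1$ of $s$ is $2$ or $7$, then $s$ and $s'$ have the same first $k$ digits.
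\end{lemma}

\begin{proof}
We have $|s'-s|\le O((\log m)^{-1/4})+10^{-k-3}<10^{-k-1}$. On the other hand, $s$ has distance at least $2\cdot10^{-k-1}$ from the multiples of $10^{-k}$.
\end{proof}

\subsection{The program}
The program repeats the following four stages.
\begin{enumerate}[(1)]
\item Execute $\rd$, whose guard requires $z_i=0$ for all $i\ne2$. Let $n$ be the value of $z_2$.
\item Put $\lfloor\sqrt m\rfloor$ into $z_1$, put $y(m,n)$ into $z_3,\dots,z_{d+2}$, and empty the other counters.
\item For $l=1,\dots,d$: as long as $z_{l+2}>0$, decrease $z_{l+2}$ by one and call a subroutine $\Wait_l$.
\item Empty all counters.
\end{enumerate}

We equip stage (2) with a clock, made of additional counters, that jumps to stage (4) when it overflows. With enough counters, the clock never interrupts a correct computation. There is then an integer $\kappa\geq1$ such that stage (2) lasts $O(m^\kappa)$ steps from \emph{any} of its states.

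The subroutine $\Wait_l$ consists of $\kappa+1$ nested loops on $\kappa+1$ further counters. Each loop raises its counter from $0$ to $m$, runs the next inner loop after every increase, and then lowers its counter to $0$. The innermost raising and lowering each consist of repetitions of a single instruction. The subroutines $\Wait_1,\dots,\Wait_d$ are copies of one another with disjoint sets of instructions.

A \emph{round} is a sequence of steps from one $\rd$ to the next. The following properties hold by construction.

\begin{lemma}\label{lem:program}
For all large $m$, the following hold:
\begin{enumerate}[(a)]
\item Every sequence of steps that avoids $\rd$ has length $O(m^{\kappa+2})$.
\item For each $0\le n\le m$, there is exactly one round that starts with $z_2=n$. It makes $y_l(m,n)$ calls of $\Wait_l$ and has $O(m^\kappa)$ other steps.
\item All these calls have the same length, which is at least $m^{\kappa+1}$. During a call, $z_1=\lfloor\sqrt m\rfloor$, and every counter except the loop counters is at most $\sqrt m$.
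\end{enumerate}
\end{lemma}

\section{Construction of the pair potentials}\label{sec:4}
We first construct a pair interaction on a larger alphabet and then encode it in binary. The construction applies to any counter program. We fix
$$
N=64(r+2).
$$
Throughout this section, $C$ denotes constants that depend only on the program. They can be computed from it.

\subsection{Blocks}
A \emph{block} consists of a \emph{color} $c\in\bZ/N\bZ$, a state $(\iota,z)$ of some size $m\ge0$, and an integer $z_0$ with $0\le z_0\le z_1$. The number $z_0$ plays no role in the computation and serves as a source of entropy.

We write a block as a word of length $L=m+2$. Its first site is a \emph{wall}. The other sites are numbered $0,\dots,m$, from left to right if $c$ is even and from right to left if $c$ is odd. Site number $j$ carries the letter $(c,\iota,\sigma)$, where
$$
\sigma_i=\sign(j-z_i)\qquad\text{for }i=0,\dots,r.
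$$
The site with $\sigma_i=0$ is the \emph{$i$-marker}. The wall carries $c$, $\iota$, and the instruction of the preceding block. In addition, each letter carries a \emph{residue} in $\bZ/3\bZ$, which increases by one from each site to the next. Let $\cA$ be the resulting finite alphabet.

We concatenate blocks so that the color increases by one and each instruction is a successor of the preceding one. All these requirements are conditions on adjacent letters. Indeed, in the order of the numbering, each $\sigma_i$ starts with $-$ or $0$, ends with $0$ or $+$, and makes only the transitions $--$, $-0$, $0+$, and $++$. The guard is read at the sites numbered $0$ and $m$. The inequality $z_0\le z_1$ means that $\sigma_0\ge\sigma_1$ at every site.

Let $\Gamma$ be the directed graph on $\cA$ defined by these conditions. In a path of $\Gamma$, the stretch from one wall up to the next is a block, which we call \emph{complete}. A wall between two complete blocks is \emph{inner}. We note that $\Gamma$ does not relate the sizes or the counters of consecutive blocks. This is done by the energy.

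\subsection{The interaction between letters}
Consider an inner wall between a block $(c,\iota,z)$ of length $L$ and a block $(c+1,\iota',z')$ of length $L'$. Let $g_i$ and $g_i'$ be the distances from the wall to the $i$-markers of these two blocks, and let $w_i=(-1)^{c+1}v_i(\iota)$. The \emph{check} at this wall is
\begin{equation}\label{eq:check}
\chi=(2^{-L}-2^{-L'})^2+\sum_{i=1}^r\big(2^{-g_i-w_i}-2^{-g_i'}\big)^2,
\end{equation}
where the term $i=2$ is omitted if $\iota'=\rd$.

Suppose that $L=L'$. Then $g_i'-g_i=z_i-z_i'$ for even $c$, and $g_i'-g_i=z_i'-z_i$ for odd $c$. Therefore, $\chi=0$ if and only if the two blocks have the same size and their states form a step. Since $(2^{-a}-2^{-b})^2\ge4^{-\min(a,b)}/4$ for distinct integers $a$ and $b$, we also have
\begin{equation}\label{eq:gap}
\chi=0\qquad\text{or}\qquad\chi\ge\tfrac14\,4^{-\min(L,L')}.
\end{equation}

The \emph{cost} of a block is
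\begin{equation}\label{eq:cost}
\cost=\begin{cases}2^{-NL}+s^{N(z_2+1)}+2^{-N(m+1-z_2)}&\text{if }\iota=\rd,\\ 2^{-NL}&\text{otherwise.}\end{cases}
\end{equation}
For a finite path $\pi$, let $F(\pi)\ge0$ be the sum of the checks at its inner walls and the costs of its complete blocks.

Expanding the squares, we see that every monomial in \eqref{eq:check} and \eqref{eq:cost} involves the distance between just two sites. Accordingly, for letters $a,b$ and $j\ge1$, we define $\Phi_j(a,b)$ to be the sum of the applicable entries in the following table. Here $B>0$ is a constant, $1\le i\le r$, and $w_i$ is read from the left letter.
$$
\begin{array}{l|l|l}
\text{left letter }a&\text{right letter }b&\text{term}\\ \hline
\text{wall of color }c&\text{wall of color }c+1&2\cdot4^{-j}+B\,2^{-Nj}\\
\text{wall of color }c&\text{wall of color }c+2&-2\cdot2^{-j}\\
i\text{-marker of color }c&\text{wall of color }c+1&4^{-w_i}4^{-j}\\
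\text{wall of color }c&i\text{-marker of color }c&4^{-j}\\
i\text{-marker of color }c&i\text{-marker of color }c+1&-2\cdot2^{-w_i}2^{-j}
\end{array}
$$
The last three rows are omitted for $i=2$ when $b$ belongs to a block with instruction $\rd$. For a $2$-marker with instruction $\rd$, we add two more terms. We add $s^{Nj}$ for its pair with the wall next to site number $0$, and $2^{-Nj}$ for its pair with the wall next to site number $m$. These two walls are recognized by their colors and by the side on which they lie.

We observe that $\Phi_j(a,a)=0$. The energy of a path $\pi=a_0\cdots a_n$ is
$$
E(\pi)=\sum_{i<i'}\Phi_{i'-i}(a_i,a_{i'}).
$$

\begin{lemma}\label{lem:letters}
There is an integer $B$ such that, for all $s\in(1/4,1/2)$ and all finite paths $\pi$,
$$
F(\pi)-C\le E(\pi)\le C\,F(\pi)+C.
$$
\end{lemma}

\begin{proof}
Call an occurrence of a term \emph{intended} if the two sites lie in the blocks prescribed by \eqref{eq:check} or \eqref{eq:cost}. Apart from a bounded number of terms at the two ends of $\pi$, the intended terms add up to $F(\pi)+(B-1)\sum2^{-NL}$, where the sum is over the complete blocks.

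In any other occurrence, the colors agree with those of an intended one, so the two sites enclose at least $N$ complete blocks. Fix the left site, and let $L_1,\dots,L_N$ be the lengths of the first $N$ complete blocks that start at or after it. All rates of decay are at most $1/2$. Thus, the unintended terms with this left site have total absolute value at most a constant times
$$
2^{-(L_1+\dots+L_N)}\le\sum_{i=1}^N2^{-NL_i}.
$$
Each block arises in this way from boundedly many walls and markers. Hence the negative unintended terms add up to at least $-C_0\sum2^{-NL}$, where $C_0$ is an integer independent of $B$ and $s$. We take $B=C_0+1$. The positive unintended terms add up to at most $C\sum2^{-NL}$, and both inequalities follow.
\end{proof}

\subsection{From letters to spins}\label{sec:spins}
We assign distinct powers $\xi(a)$ of ten to the letters, and we let $S=\max\xi$ and $Q=10S$. The \emph{code} of a path $a_0a_1\cdots$ is the binary word with particles exactly at the sites $iQ+\xi(a_i)$, taken up to translation.

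For $i=1,2,3$, let $G_i$ be the set of numbers $iQ+\xi(b)-\xi(a)$ such that some path with $i$ edges leads from $a$ to $b$. An element of $G_1$ determines the edge from which it arises. Two particles form a \emph{clash} if their distance is at most $3Q+3S$ and does not lie in $G_1\cup G_2\cup G_3$. Codes contain no clashes.

\begin{lemma}\label{lem:decode}
Consider a finite sequence of particles without clashes in which all gaps between consecutive particles lie in $G_1$. This sequence is the code of a path or the mirror image of such a code.
\end{lemma}

\begin{proof}
An integer relation among distinct powers of ten with coefficients of absolute value at most $4$ is trivial. We may therefore compute with formal sums of letters.

Let two consecutive gaps come from the edges $a\to b$ and $a'\to b'$. Their sum lies in $G_2$, so $b-a+b'-a'$ is a difference of two letters. This forces $a'=b$ or $b'=a$. In the first case the residue of the initial letter increases by one, and in the second case it decreases by one.

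Suppose that both cases occur among three consecutive gaps. Then the initial letters have residues $\tau$, $\tau\pm1$, $\tau$. Replacing letters by residues, the sum of the three gaps becomes
$$
2\big([\tau+1]-[\tau]\big)+[\tau\pm1+1]-[\tau\pm1].
$$
This has a coefficient equal to $2$ or $-2$, so the sum does not lie in $G_3$, which is a contradiction. Thus, the same case occurs throughout.
\end{proof}

Let $U(j)=-j$ for $j\in G_1$, let $U(j)=1+8Q|G_1|$ if $j\geq1$ is the distance of a clash, and let $U(j)=0$ otherwise. Let
$$
\Psi\big(jQ+\xi(b)-\xi(a)\big)=\Phi_j(a,b)\qquad\text{for }j\ge1\text{ and }a\ne b,
$$
and let $\Psi$ vanish elsewhere. These representations of integers are unique, so $\Psi$ is well-defined. For a large integer $D$, we define
$$
V_s=DU+\Psi.
$$
The generating function of $V_s$ is a polynomial plus a finite rational combination of the functions $\zeta^{Q+\xi(b)-\xi(a)}\vartheta/(1-\vartheta\zeta^Q)$, where $\vartheta\in\{1/2,1/4,2^{-N},s^N\}$. It is therefore rational in $(\zeta,s)$.

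For a word $x\in\{0,1\}^R$ and an invariant measure $\mu$, we put
$$
H(x)=DR+\sum_{i<i'}V_s(i'-i)x_ix_{i'},\qquad e(\mu)=D-\mu(\phi_{V_s})=\lim_{R\to\infty}\frac1R\int H\,d\mu.
$$
If $x$ is the code of a path $\pi$, the terms $DU$ cancel $DR$ up to a bounded error. Hence
\begin{equation}\label{eq:code}
H(x)=E(\pi)+O(1).
\end{equation}

For a general word $x$, call a site \emph{covered} if it lies in $(i,i']$ for consecutive particles $i<i'$ with $i'-i\in G_1$. Let $\delta(x)$ be one plus the number of clashes plus the number of uncovered sites. We cut the sequence of particles at every gap that is not in $G_1$ and at every gap that lies between the two particles of a clash.

By Lemma~\ref{lem:decode}, each resulting \emph{piece} is the code of a path or its mirror image. There are at most $C\delta(x)$ pieces. At most $C\delta(x)$ sites fail to lie strictly between the end particles of a piece.

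\begin{lemma}\label{lem:spins}
For every $x$, with the sums running over the paths coded by its pieces,
\begin{equation}\label{eq:spins}
H(x)\ge(D-C)\,\delta(x)-D+\sum_\pi E(\pi).
\end{equation}
In particular, we can fix $D$, independently of $s$, so that
\begin{equation}\label{eq:main}
H(x)\ge\delta(x)-D+\sum_\pi F(\pi).
\end{equation}
\end{lemma}

\begin{proof}
The pairs of consecutive particles with distance in $G_1$ contribute minus the number of covered sites to $\sum U(i'-i)x_ix_{i'}$. If a non-consecutive pair has distance in $G_1$, then one of its two particles forms a clash with a particle between them. We charge the pair to this clash. Each clash is charged at most $4|G_1|$ times, and each charge is at most $2Q$. By the choice of $U$,
$$
R+\sum_{i<i'} U(i'-i)x_ix_{i'}\ge\delta(x)-1.
$$
The terms of $\Psi$ within a piece add up to $E(\pi)$. Those across a given cut have total absolute value at most $\sum_jj|\Psi(j)|\le C$. This proves \eqref{eq:spins}. Inequality \eqref{eq:main} then follows from Lemma~\ref{lem:letters}.
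\end{proof}

In particular, $e(\mu)\ge0$ for every invariant measure $\mu$.

\subsection{The simplex}
We now use the program of Section~\ref{sec:3}. A triple $(c,\iota,\sigma)$ in which no $\sigma_i$ vanishes can be repeated indefinitely, with increasing residues. The code of this path is a periodic point.

Consider the blocks of one call of $\Wait_l$ in a round of size $m$, and let $m\to\infty$. All but a fraction $O(1/m)$ of the steps belong to runs of about $m$ repetitions of one of the two innermost instructions. Hence the colors are equidistributed along these runs. After division by $m$, the loop counters become independent and uniformly distributed on $[0,1]$. By Lemma~\ref{lem:program}(c), the other counters, including $z_0$, are $o(m)$.

It follows that the frequency of each triple $(c,\iota,\sigma)$ converges, uniformly in $n$, in the initial color, and in the choices of $z_0$. The letter changes only boundedly many times in each block, if we disregard residues. Thus, the frequency of a binary word $u$ in the code of the call converges to $\nu_l^+[u]$, where $\nu_l^+$ is a fixed convex combination of the periodic point measures above. We define
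$$
\nu_l=\tfrac12\big(\nu_l^++\overline{\nu_l^+}\big).
$$

The subroutines use disjoint sets of instructions. Therefore, the sets $I_l\subset G_1$ of gaps that occur in the supports of the measures $\nu_l$ are disjoint. In particular, these measures are mutually singular, and
\begin{equation}\label{eq:coordinates}
p_l=Q\sum_{j\in I_l}\nu(p)[10^{j-1}1].
\end{equation}
Lemma~\ref{lem:program} now gives the following:

\begin{lemma}\label{lem:round}
The frequency of a word $u$ in the code of a round of size $m$ that starts with $z_2=n$ is $\sum_lp_l(m,n)\nu_l^+[u]+o(1)$ as $m\to\infty$. The error is uniform in all choices.
\end{lemma}

\section{Equilibrium states at low temperature}\label{sec:5}
In this section, we fix $s$, write $t=t(s)$, and let $\beta\to\infty$. We put
$$
\Lambda=\log\beta\quad\text{and}\quad M=\frac{\Lambda}{N}\left(\frac1{\log(1/s)}+\frac1{\log2}\right),
$$
so that
\begin{equation}\label{eq:M}
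s^{NtM}=2^{-N(1-t)M}=1/\beta.
\end{equation}
The next result says that the chain runs the program with size close to $M$ and with input close to $tM$.

\begin{proposition}\label{prop:main}
For large $\beta$, there is a convex combination $p_\beta$ of the vectors $p(m,n)$ with
\begin{equation}\label{eq:range}
M/2\le m\le2M\quad\text{and}\quad|n/m-t|\le(\log m)^{-1/4}
\end{equation}
such that $\mu_\beta-\nu(p_\beta)\to0$ in the weak$^\ast$ topology as $\beta\to\infty$.
\end{proposition}

\begin{proof}
We use the three scales
$$
L_*=\frac{\Lambda}{4\log2},\qquad W=\lceil\Lambda^{\kappa+5}\rceil,\qquad\epsilon=\frac{W\Lambda^2}{\beta}.
$$
We observe that $NM/8\le L_*=O(M)$ and $4^{-L_*}=\beta^{-1/2}$.

\smallskip
\emph{Step 1: A lower bound on the entropy.}
Let $n=\lceil tM+\log\Lambda\rceil$ and $m=n+\lceil(1-t)M+\log\Lambda\rceil$. We repeat the round of size $m$ with input $n$ forever, and we choose $z_0$ uniformly and independently in each block. Coding and averaging over translations gives an invariant measure $\mu'$.

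All checks vanish, and all costs are $O(\Lambda^{-2}/\beta)$ by \eqref{eq:M}. Hence $\beta e(\mu')=O(\Lambda^{-2})$ by \eqref{eq:code} and Lemma~\ref{lem:letters}. In all but a fraction $O(1/m)$ of the blocks, there are at least $\sqrt m$ choices for $z_0$. Since a block occupies $Q(m+2)$ sites and $m=M+O(\log M)$, we obtain
$$
h_{\mu_\beta}(f)-\beta e(\mu_\beta)\ge h_{\mu'}(f)-\beta e(\mu')\ge\frac{\log M-O(1)}{2QM}.
$$
As $e(\mu_\beta)\ge0$ and $h_{\mu_\beta}(f)\le\log2$, it follows that
\begin{equation}\label{eq:lower}
h_{\mu_\beta}(f)\ge\frac{\log M-O(1)}{2QM}\quad\text{and}\quad e(\mu_\beta)\le\frac{\log2}\beta.
\end{equation}

\smallskip
\emph{Step 2: Most words are good.}
Call a word of length $W$ \emph{good} if it or its mirror image occurs in the code of a path in the following way: every wall inside the word is inner, its check is at most $\epsilon$, and both adjacent blocks have cost at most $\epsilon$. For each good word we fix one such occurrence. The other words are \emph{bad}.

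In a word $x\in\{0,1\}^R$, call a site \emph{faulty} in either of two cases:
\begin{itemize}
\item it does not lie strictly between the end particles of a piece; or
\item it is the particle of a wall that violates one of the conditions above.
\end{itemize}
A piece has at most two walls that are not inner. By \eqref{eq:main}, the number of faulty sites is at most
$$
C\delta(x)+\frac3\epsilon\sum_\pi F(\pi)=O\Big(\frac{H(x)+D}{\epsilon}\Big).
$$
A subword of length $W$ without faulty sites is good. We integrate, divide by $R$, and let $R\to\infty$. By \eqref{eq:lower}, this yields
\begin{equation}\label{eq:bad}
\mu_\beta(\text{bad})=O\big(We(\mu_\beta)/\epsilon\big)=O(\Lambda^{-2}).
\end{equation}

\smallskip
\emph{Step 3: The structure of good words.}
Call a good word \emph{long} if every block adjacent to one of its walls has length greater than $L_*$. This includes the words that contain no wall.

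Consider a good word that is not long. Since $\epsilon<4^{-L_*}/4$, we may apply \eqref{eq:gap} successively at its walls, starting from a block of length at most $L_*$. We find that all of its checks vanish. Thus, all blocks meeting the word have one size $m\le L_*$, and their states form a sequence of steps. We say that the word has \emph{size $m$}.

The bound $2^{-N(m+2)}\le\epsilon$ shows that $m$ is comparable to $\Lambda$, so Lemma~\ref{lem:program} applies. Apart from $O(\Lambda^{\kappa+2})$ blocks at its ends, the word consists of complete rounds, and there is at least one of them.

Let $n$ be the input of any of these rounds. Its first block has cost at most $\epsilon$, and $\log(1/\epsilon)=\Lambda-O(\log\Lambda)$. Hence \eqref{eq:cost} and \eqref{eq:M} give
\begin{equation}\label{eq:read}
n\ge tM-O(\log M)\quad\text{and}\quad m-n\ge(1-t)M-O(\log M).
\end{equation}
In particular, $m\ge M-O(\log M)$.

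\smallskip
\emph{Step 4: Counting good words.}
A word of size $m$ is determined by its orientation, the position and content of its first block, and the subsequent choices of $z_0$ and of the inputs $n$. The initial data can be chosen in polynomially many ways in $m$. A block within a call of some $\Wait_l$ offers at most $\sqrt m+1$ choices. Any other block offers at most $(m+1)^2$ choices, and such blocks form a fraction $O(1/m)$ of each complete round.

The number of leaves of a tree is at most the largest product of the numbers of choices along a branch. Since $m$ is comparable to $M$, we conclude that
\begin{equation}\label{eq:short}
\frac1W\log\#\{\text{words of size }m\}\le\frac{\log M+O(1)}{2Qm}.
\end{equation}
Here the incomplete rounds contribute only $O(\Lambda^{\kappa+2}\log\Lambda/W)=o(1/M)$.

Disregarding residues, the letter changes at most $2r+4$ times in each block. A long word therefore contains at most $J=\lceil(2r+4)(W/(QL_*)+3)\rceil$ changes. It is determined by the positions of these changes, the new letters, and boundedly many initial data. Hence the logarithm of the number of long words is at most $J\log(W/J)+O(J)$. Using $L_*\ge NM/8$ and $N=64(r+2)$, we get
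\begin{equation}\label{eq:long}
\frac1W\log\#\{\text{long words}\}\le(1+o(1))\frac{(2r+4)\log L_*}{QL_*}\le\Big(\frac12+o(1)\Big)\frac{\log M}{2QM}.
\end{equation}

\smallskip
\emph{Step 5: Selection of the size.}
We apply \eqref{eq:entropy} to the $O(\Lambda)$ classes formed by the bad words, the long words, and the words of each size. We insert \eqref{eq:lower}, \eqref{eq:bad}, \eqref{eq:short}, and \eqref{eq:long}, and we divide by $\log M/(2QM)$. This gives
$$
1-O\Big(\frac1{\log M}\Big)\le\Big(\frac12+o(1)\Big)\mu_\beta(\text{long})+\sum_m\frac Mm\,\mu_\beta(\text{size }m).
$$
The probabilities on the right add up to at most one, and $M/m\le1+O(\log M/M)$ for every size that occurs. Consequently,
$$
\mu_\beta(\text{long})+\sum_{m>M}\Big(1-\frac Mm\Big)\mu_\beta(\text{size }m)=O\Big(\frac1{\log M}\Big).
$$

Let $\eta=(\log M)^{-1/2}$. With probability $1-O(\eta)$, a word of length $W$ thus has a size $m$ with $M-O(\log M)\le m\le(1+\eta)M$. We call such words \emph{typical}. By \eqref{eq:read}, every complete round in a typical word has $|n/m-t|=O(\eta)$, so it satisfies \eqref{eq:range}.

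\smallskip
\emph{Step 6: Conclusion.}
For a typical word, average the vectors $p(m,n)$ over its complete rounds, weighted by their lengths. Let $p_\beta$ be the conditional expectation of this average given that the word is typical.

Fix a word $u$. By invariance and \eqref{eq:mirror}, $\mu_\beta[u]$ is, up to $O(1/W)$, the expectation of the mean of the frequencies of $u$ and $\bar u$ in a word of length $W$. This mean does not depend on the orientation of the word. Complete rounds cover all but $o(W)$ sites of a typical word. Hence Lemma~\ref{lem:round} gives $\mu_\beta[u]=\nu(p_\beta)[u]+o(1)$.
\end{proof}

\section{Realization of sets of ground states}\label{sec:6}
We are now ready to prove the first two theorems. Both rest on the following lemma.

\begin{lemma}\label{lem:realize}
Suppose that machine $e$, with an infinite oracle $\alpha'$, prints infinitely many vectors whose normalizations $q_j\in\Delta$ satisfy $|q_{j+1}-q_j|\to0$. Let $K$ be the accumulation set of $(q_j)$. Suppose that the decimal expansion of $s$ consists of a finite word ending in $5$, followed by $1^e0\alpha'$ written with $2$ for $0$ and $7$ for $1$. Then $\GS(V_s)=\nu(K)$.
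\end{lemma}

\begin{proof}
Let $k_0$ be the length of the initial finite word. By Lemma~\ref{lem:digits}, for large $\beta$ and all $(m,n)$ satisfying \eqref{eq:range}, the word $\alpha(m,n)$ consists of the first $k(m)-k_0$ symbols of $1^e0\alpha'$. In a given number of steps, the machine sees at most that many symbols of its oracle. Therefore, $p(m,n)=q_{j(k(m))}$, where $j(k)$ is nondecreasing and unbounded and has increments at most one.

On the interval $[M/2,2M]$, the function $k$ takes at most two values, and they are consecutive. Hence $p_\beta=q_{j(k(\lfloor M\rfloor))}+o(1)$. As $\beta\to\infty$, this index runs through all large integers. The result follows from Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The generating function and the measures $\nu_l$ were described in Section~\ref{sec:4}. The inclusion in (a) follows from Proposition~\ref{prop:main}.

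For (b), let $K$ be a continuum. For each $i$, there is a finite chain in $K$ with steps smaller than $1/i$ that is $1/i$-dense in $K$ and starts at any prescribed point of $K$. We concatenate these chains and approximate their points by rational points of $\Delta$, with errors tending to zero. This gives a sequence with $|q_{j+1}-q_j|\to0$ and accumulation set $K$. We let the oracle list this sequence and let the machine copy it. The initial digits of $s$ in Lemma~\ref{lem:realize} are arbitrary, so (b) follows.

For (c), suppose that every finite word occurs infinitely often in the decimal expansion of $s$. These numbers form a residual set of full measure. Let $q\in\Delta$ be rational, and choose a finite word $\alpha$ such that $y(\alpha)$ is a multiple of $q$. For infinitely many $k$, the first $k$ digits of $s$ end with a $5$ followed by the transcription of $\alpha$, and digit $k+1$ is $2$.

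For each large such $k$, we can choose $\beta$ so that $k(m)=k$ for all $m\in[M/2,2M]$. Then $p_\beta=q$ by Lemma~\ref{lem:digits}. Thus, $\nu(q)\in\GS(V_s)$. Since $\GS(V_s)$ is closed, it equals $\nu(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $K$ is traceable, we apply Lemma~\ref{lem:realize} to a machine that prints a tracing sequence, with the oracle $000\cdots$. The digits of $s$ are then eventually equal to $2$. Hence $s$ is rational, and it can be computed from the machine.

Conversely, let $V$ be a rational pair potential with $\GS(V)=\nu(K)$. By \eqref{eq:coordinates}, $K$ is the accumulation set of a vector of finite rational combinations of the numbers $\mu_\beta[u]$. Thus, $K$ is traceable by Lemma~\ref{lem:upper}. This proves (a).

The zero-temperature measure exists if and only if, for all $u$ and $i$, there is $j\in\bN$ such that $|\mu_\beta[u]-\mu_{\beta'}[u]|\le2^{-i}$ for all rational $\beta,\beta'\ge j$. By Lemma~\ref{lem:upper}, this is a $\Pi^0_3$ condition.

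To prove hardness, we recall that finiteness of a recursively enumerable set is $\Sigma^0_2$-complete \cite{So}. Every $\Pi^0_3$ statement can therefore be effectively written as ``all of the sets $Z_1,Z_2,\dots$ are finite'', where the sets $Z_i$ are uniformly recursively enumerable.

We enumerate these sets in stages, with at most one new element per stage, and we produce points $(\gamma,1-\gamma,0,\dots,0)$. At stage $j$, we output $\gamma=0$. If a new element enters $Z_i$ at this stage, we also move $\gamma$ from $0$ to $2^{-i}$ and back in steps of size at most $1/j$. The resulting sequence converges if and only if every $Z_i$ is finite. The rational number $s$ constructed above has a zero-temperature measure in precisely this case.
\end{proof}

\section{Non-computability of the residual entropy}\label{sec:7}
We conclude by applying the construction of Section~\ref{sec:4} to a different program.

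\begin{proof}[Proof of Theorem C]
It is undecidable whether a two-counter machine, started with empty counters, halts \cite{M}. Given such a machine, we form a counter program without $\rd$. It begins with an instruction $\mathsf{start}$, whose guard is $z=0$, and then follows the machine. If the machine stops, the program executes an instruction $\mathsf{halt}$, empties the counters, and returns to $\mathsf{start}$. A state in which a counter would exceed $m$ has no next state.

We make two changes to the construction. First, each block with instruction $\mathsf{halt}$ receives the additional energy $-4^{-L}/8$. This is one more term for a wall and the next wall. We enlarge $B$ to absorb its unintended occurrences, as in Lemma~\ref{lem:letters}. For every path, we then have
\begin{equation}\label{eq:halt}
F(\pi)-C\le E(\pi)+\frac18\sum_{\mathsf{halt}}4^{-L}\le C\,F(\pi)+C,
\end{equation}
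where the sum is over the complete blocks with instruction $\mathsf{halt}$.

Second, we add to $\Gamma$ a separate component, which we call \emph{free}. It has $|\cA|^2$ new letters of each residue, all edges that increase the residue by one, and no interactions. Here $\cA$ still denotes the original alphabet. We apply Section~\ref{sec:spins} to the enlarged graph.

Let $e_*\le0$ be the infimum of the energy per letter over the periodic paths. We claim that $e_*=0$ if and only if the machine does not halt.

If the machine halts, then for all large $m$ the program has a cycle whose length does not depend on $m$. Its checks vanish. By \eqref{eq:halt}, its energy per cycle is at most $O(2^{-NL})-4^{-L}/8$, which is negative for large $m$. Thus, $e_*<0$.

Suppose that the machine does not halt, and consider a complete $\mathsf{halt}$ block of length $L$ in a path. Move to the left across inner walls as long as their checks vanish. We cannot reach a $\mathsf{start}$ block, since that would exhibit a halting computation. Hence we stop either at the first wall of the path or at a wall whose check is at least $4^{-L}/4$, by \eqref{eq:gap}. There is a $\mathsf{start}$ block between any two $\mathsf{halt}$ blocks, so different $\mathsf{halt}$ blocks lead to different walls. Therefore, \eqref{eq:halt} gives $E(\pi)\ge-C$, and the claim follows.

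Next, we choose $D$. By repeatedly cutting a path at the last visit to its first letter, we split it into boundedly many closed walks and single letters. The interactions across each cut are bounded. Hence $E(\pi)\ge e_*|\pi|-C$, where $|\pi|$ is the number of letters and $C$ is computable from the program. The pieces of a word $x\in\{0,1\}^R$ contain at most $R/Q+C\delta(x)$ letters in total, and $|e_*|\le C$. By \eqref{eq:spins}, we can compute an integer $D$ such that
$$
H(x)\ge\delta(x)-D+e_*R/Q.
$$

Let $V$ be the resulting rational pair potential. The last inequality and \eqref{eq:code} show that $b_V=D-e_*/Q$. Thus, $b_V=D$ if and only if the machine does not halt. This proves the second assertion.

The same inequality shows that clashes and uncovered sites have density zero for every maximizing measure. Such a measure is therefore carried by codes of infinite paths and their mirror images.

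If the machine does not halt, the codes of paths in the free component carry a maximizing measure of entropy $2\log|\cA|/Q$. If it halts, these codes have energy zero and carry no maximizing measure. Every ergodic maximizing measure is then carried by codes of paths in the original graph or their mirror images, so $h_{\infty,V}\le\log|\cA|/Q$. Since $|\cA|$ and $Q$ are computable from the machine, an algorithm approximating $h_{\infty,V}$ would decide whether the machine halts.
\end{proof}

\end{document}
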